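\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp two-point maximum principles]{Sharp two-point maximum principles \\ for level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 35J05, 31B05, 35B50, 35J92. Keywords: convexity, level sets, harmonic functions, two-point function, principal curvature.}

\begin{abstract}
We find the necessary and sufficient condition for Weinkove's two-point maximum principle on the level sets of harmonic functions, and we remove his assumption on the gradient. The principle fails for the $p$-Laplacian when $p\neq 2$, but a one-sided version holds for a large class of nonlinear equations. By localizing, we determine in every dimension the exponents $\theta$ for which $|Du|^\theta\kappa_1$ satisfies a minimum principle in convex rings.
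\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Gabriel \cite{G} and Lewis \cite{L} says that the capacitary potential of a convex ring has convex level sets. It has been extended to many nonlinear equations, both by ``macroscopic'' methods, which compare the solution at distant points \cite{BLS, CS, RR}, and by ``microscopic'' methods, which work with the curvature of the level sets \cite{BGMX, GX, Ko}. See \cite{Z} for a recent survey.

Much less is known when the boundary is not convex. Weinkove \cite{W} introduced a two-point function which measures the convexity of the level sets in any ring, and proved a maximum principle for it in the harmonic case. He expected the technique to extend to other equations, and he asked whether a modified function could recover the minimum principle for the smallest principal curvature in $\R^3$. In this paper we prove the optimal form of his theorem and take up both of these problems.

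We now give precise statements. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $u\in C^1(\ov\Omega)$. Put
$$\Sigma=\{(x,y)\in\ov\Omega\times\ov\Omega \ | \ u(x)=u(y)\},\qquad \partial\Sigma=\Sigma\setminus(\Omega\times\Omega).$$
We call $\Omega$ a \emph{ring} if $\Omega=\Omega_0\setminus\ov\Omega_1$ for bounded domains with $\ov\Omega_1\subset\Omega_0$. In a ring the usual boundary conditions are
\begin{equation}\label{bc}
u=0 \ \text{ on }\partial\Omega_0,\qquad u=1\ \text{ on }\partial\Omega_1.
\end{equation}
The function considered in \cite{W} is
\begin{equation}\label{QW}
Q(x,y)=(Du(y)-Du(x))\cdot(y-x)+\psi(|y-x|^2).
\end{equation}
The main theorem there states that $Q$ has no strict maximum in the interior of $\Sigma$, provided that $u$ is harmonic in a ring, satisfies \eqref{bc}, has no critical points, and
\begin{equation}\label{old}
\psi'(t)-2t|\psi''(t)|\ge0 .
\end{equation}

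It is useful to split \eqref{QW} into two halves. Define
$$P(x,y)=Du(x)\cdot(x-y).$$
This is $|Du(x)|$ times the distance by which $y$ lies on the wrong side of the tangent plane at $x$. Our main result is:

\begin{theorem}\label{main}
Let $\Omega$ be any bounded open set and let $u\in C^1(\ov\Omega)$ be harmonic in $\Omega$. Let $\alpha,\beta\in\R$ and let $\Psi$ be a continuous subharmonic function on $\R^n$. Then
\begin{equation}\label{Qgen}
Q(x,y)=\alpha P(x,y)+\beta P(y,x)+\Psi(x-y)
\end{equation}
satisfies $\max_\Sigma Q=\max_{\partial\Sigma}Q$, and $Q|_\Sigma$ has no strict local maximum in $\Sigma\setminus\partial\Sigma$. If $\Omega$ is a ring and \eqref{bc} holds, then
$$M(t)=\max\{Q(x,y)\ |\ u(x)=u(y)=t\}$$
is a convex function of $t\in[0,1]$.
\end{theorem}

Critical points of $u$ are allowed. For the function \eqref{QW}, the theorem replaces \eqref{old} by the weaker condition
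\begin{equation}\label{new}
n\psi'(t)+2t\psi''(t)\ge0,
\end{equation}
which admits, for instance, $\psi(t)=t^2$ and $\psi(t)=\log(1+t)$. The proof builds on the rotations of Rosay-Rudin \cite{RR} which were used in \cite{W}. From them we extract a degenerate elliptic operator $\cL$, tangent to $\Sigma$ and with coefficients polynomial in $Du(x)$ and $Du(y)$, for which there is an exact identity
$$\cL Q=|Du(x)-Du(y)|^2\,(\Delta\Psi)(x-y).$$

Next we show that \eqref{new} is necessary, even in starshaped rings. We also show that the Laplacian cannot be replaced by any other $p$-Laplacian $\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)$.

\begin{theorem}\label{sharp}
Let $n\ge2$ and suppose that either
\begin{enumerate}
\item[(a)] $p=2$, and $\psi\in C^2([0,\infty))$ violates \eqref{new} at some $t$; or
\item[(b)] $1<p<\infty$, $p\ne2$, and $\psi=0$.
\end{enumerate}
Then there are a ring $\Omega$, bounded by two real analytic hypersurfaces starshaped about the origin, and a $p$-harmonic function $u\in C^\infty(\ov\Omega)$, without critical points and constant on each of $\partial\Omega_0$ and $\partial\Omega_1$, such that the function \eqref{QW} satisfies $\max_\Sigma Q>\max_{\partial\Sigma}Q$.
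\end{theorem}

Normalizing these examples to satisfy \eqref{bc} multiplies $\psi$ by a positive constant, which has no effect on \eqref{new}.

In spite of (b), the one-sided function $P$ does satisfy a maximum principle for nonlinear equations. Let $F=F(t,X,U)$ be a $C^1$ function of $t\in(0,1)$, $X\in\R^n\setminus\{0\}$ and a symmetric matrix $U$. Write $F^{ij}=\partial F/\partial U_{ij}$. We assume that $(F^{ij})>0$, that $F_t\le0$, and that for each $t$ and $X$,
\begin{equation}\label{BLS}
\{(s,U)\ |\ s>0,\ F(t,s^{-1}X,s^{-3}U)\ge0\}\quad\text{is convex}.
\end{equation}
Condition \eqref{BLS} is due to Bianchini-Longinetti-Salani \cite{BLS}. Examples are the equations $\Delta_pu=h(u)$ with $1<p<\infty$ and $h,h'\ge0$. The mean curvature operator does not satisfy \eqref{BLS}, so we list it separately.

\begin{theorem}\label{nonlinear}
Let $\Omega$ be any ring, and let $u\in C^1(\ov\Omega)$ satisfy \eqref{bc} and $0<u<1$ in $\Omega$. Suppose that on the open set $\{x\in\Omega\ |\ Du(x)\neq0\}$ the function $u$ is $C^3$ and solves either
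\begin{enumerate}
\item[(a)] $F(u,Du,D^2u)=0$, with $F$ as above; or
\item[(b)] $\operatorname{div}\big(Du/\sqrt{1+|Du|^2}\big)=h(u)$, with $h\in C^1$ and $h,h'\ge0$.
\end{enumerate}
Then $\max_\Sigma P=\max_{\partial\Sigma}P$.
\end{theorem}

In a smooth convex ring we have $P\le0$ on $\partial\Sigma$, and we recover the known convexity of the level sets \cite{BLS, CS, Ko, L}. In a general ring the theorem bounds their failure of convexity by that of the boundary.

Finally we localize, as in \cite{W}. Let $\kappa_1$ be the smallest principal curvature of the level sets with respect to the normal $Du/|Du|$. By a \emph{strictly convex ring} we mean one for which $\Omega_0$ and $\Omega_1$ are convex, with smooth boundaries of positive principal curvatures.

\begin{theorem}\label{curv}
Let $n\ge2$ and $\theta\in\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every strictly convex ring $\Omega\subset\R^n$, with $u$ the harmonic function satisfying \eqref{bc}, the minimum of $|Du|^\theta\kappa_1$ over $\ov\Omega$ is attained on $\partial\Omega$.
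\item[(ii)] Either $n=2$; or $n=3$ and $\theta\notin(-\frac12,0)$; or $n\ge4$ and $\theta\notin(-\frac1{n-1},1)$.
\end{enumerate}
\end{theorem}

Several cases of (i) are known by microscopic methods. The case $\theta=1$ is due to Chang-Ma-Yang \cite{CMY}, and was reproved in \cite{W}. The case $\theta=-1$ follows from a theorem of Zhang-Zhang \cite{ZZ}, who also obtain convexity in the level parameter. The case $n=3$, $\theta=0$ is in \cite{CMY, MYY}. For other estimates in dimensions two and three see \cite{JMO, Lo, MYY, OS}, and for the Gauss curvature see \cite{MOZ}. We claim no novelty for the positive statements when $n\le3$, but our proof uses a weighted two-point function and so answers the question of \cite{W} mentioned above. As far as we know, the full range for $n\ge4$ and the counterexamples are new. They show that for $n\ge 4$ the Chang-Ma-Yang exponent is the smallest nonnegative one possible, and that $\kappa_1$ itself satisfies a minimum principle if and only if $n\le3$.

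\smallskip

Throughout, for a pair of points $(x,y)$ we write
$$z=x-y,\quad X=Du(x),\quad Y=Du(y),\quad U=D^2u(x),\quad V=D^2u(y),$$
and $w(x,y)=u(x)-u(y)$. Repeated indices are summed.

\section{Proof of Theorem \ref{main}}

Since mollification preserves subharmonicity, we first take $\Psi$ to be smooth. On $\Omega\times\Omega$ define
$$A_{ij}=(X\cdot Y)\delta_{ij}+Y_iX_j-X_iY_j,\qquad
\cL=|Y|^2\Delta_x+|X|^2\Delta_y+2A_{ij}\frac{\partial^2}{\partial y_i\partial x_j}.$$

\begin{lemma}\label{op}
The coefficient matrix of $\cL$ is nonnegative and annihilates $Dw=(X,-Y)$. Moreover $\cL(u(x))=\cL(u(y))=0$ and
$$\cL Q=|X-Y|^2\Delta\Psi(z).$$
\end{lemma}

\begin{proof}
The coefficient matrix is
$$\mathcal A=\begin{pmatrix}|Y|^2I&A^T\\ A&|X|^2I\end{pmatrix}.$$
On a two-plane containing $X$ and $Y$, the map $A$ is $|X||Y|$ times a rotation. On the orthogonal complement it is $(X\cdot Y)I$. Hence $\|A\|\le|X||Y|$, which gives $\mathcal A\ge0$. Also $AX=|X|^2Y$ and $A^TY=|Y|^2X$, so $\mathcal A\,Dw=0$.

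Clearly $\cL(u(x))=\cL(u(y))=0$. Next,
\begin{equation}\label{Pder}
\Delta_xP=z\cdot D\Delta u(x)+2\Delta u(x)=0,\qquad D_y^2P=0,\qquad \frac{\partial^2P}{\partial y_i\partial x_j}=-U_{ij}.
\end{equation}
The symmetric part of $A$ is $(X\cdot Y)I$, so $\cL P=-2(X\cdot Y)\tr U=0$. The same holds for $P(y,x)$, because $\cL$ is unchanged when $x$ and $y$ are exchanged. Finally,
$$\cL(\Psi(x-y))=(|X|^2+|Y|^2-2X\cdot Y)\Delta\Psi(z). \qedhere$$
\end{proof}

Let $O\subset\Omega\times\Omega$ be open, let $b\in\R$, and put $\Phi=Q+bu(x)$. We claim that
\begin{equation}\label{claim}
\Phi(x_0,y_0)\le\max_{\Sigma\cap\partial O}\Phi\qquad\text{for all }(x_0,y_0)\in\Sigma\cap O.
\end{equation}
We may assume that $O$ is connected. If $w\equiv0$ on $O$, then $X=Y=0$ there. In this case $\Phi$ is constant along the line $(x_0+se_1,y_0+se_1)$ until it meets $\partial O$, and \eqref{claim} follows.

Otherwise $w$ is a nonconstant harmonic function on $O$, so in each ball about $(x_0,y_0)$ it takes all values close enough to $0$. By Sard's theorem there are points $(x_k,y_k)\to(x_0,y_0)$ such that $s_k=w(x_k,y_k)$ is a regular value of $w|_O$. For $\delta>0$, maximize
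$$\Phi_\delta=\Phi+\delta(|x|^2+|y|^2)$$
over the compact set $\ov O\cap\{w=s_k\}$. Suppose that the maximum occurs in $O$. There $Dw\ne0$, and for some Lagrange multiplier $\lambda$ the Hessian of $\Phi_\delta-\lambda w$ is nonpositive on $(Dw)^\perp$. By Lemma \ref{op}, $\mathcal A$ is a sum of matrices $vv^T$ with $v\perp Dw$. Hence
$$0\ge\cL(\Phi_\delta-\lambda w)=|X-Y|^2\Delta\Psi(z)+2n\delta(|X|^2+|Y|^2)>0,$$
a contradiction. So the maximum occurs on $\partial O$. Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{claim}. By locally uniform approximation, \eqref{claim} also holds for continuous subharmonic $\Psi$.

The first two assertions of the theorem follow by taking $b=0$, with $O=\Omega\times\Omega$ or $O$ a small ball. For the last, let $0\le t_0<t_1\le1$, take $O=\{t_0<u<t_1\}^2$, and choose $b$ so that $M(t)+bt$ has the same value at $t_0$ and $t_1$. On $\Sigma\cap\partial O$ we have $u(x)=u(y)\in\{t_0,t_1\}$. Thus \eqref{claim} says that the graph of $M$ lies below its chord on $[t_0,t_1]$. \qed

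\section{Proof of Theorem \ref{sharp}}

In this section $Q$ is given by \eqref{QW} and $\Psi(z)=\psi(|z|^2)$. We first choose the derivatives of $u$ at two points so as to produce a local maximum, and then build a ring around them.

Write the $p$-Laplace equation as $a^{ij}(Du)u_{ij}=0$, where $a^{ij}(X)=\delta_{ij}+(p-2)X_iX_j/|X|^2$. Call a smooth function $\tilde u$ \emph{admissible} at a point if, at that point, $\tilde u=0$, $D\tilde u\ne0$, and $a^{ij}(D\tilde u)\tilde u_{ij}$ vanishes together with its gradient.

\begin{lemma}\label{glob}
Let $\tilde u$ be defined near two points $x_0\ne y_0$ and admissible at both, with gradients $X$ and $Y$ there. Let $z=x_0-y_0$, and let $\mathcal T$ be the convex hull of $\{0,x_0,y_0\}$. Suppose that:
\begin{enumerate}
\item $X\cdot x_0<0$ and $Y\cdot y_0<0$;
\item both $X\cdot z$ and $-Y\cdot z$ exceed the oscillation of $\psi$ on $[0,(\operatorname{diam}\mathcal T)^2]$;
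\item the function $\tilde Q$ formed from $\tilde u$, restricted to $\{\tilde u(x)=\tilde u(y)\}$, has a critical point with negative definite Hessian at $(x_0,y_0)$.
\end{enumerate}
Then the conclusion of Theorem \ref{sharp} holds.
\end{lemma}

\begin{proof}
By (1) and (2), $x_0$ and $y_0$ lie on different rays from the origin, and near each of them $\{\tilde u=0\}$ is a radial graph. Given $\delta>0$, cut off the two radial functions on small spherical caps and extend them by a small positive constant. This gives a smooth radial graph $\Gamma=\{R(\omega)\omega\ |\ \omega\in S^{n-1}\}$ which lies within distance $\delta$ of $\mathcal T$. It agrees with $\{\tilde u=0\}$ on disjoint neighborhoods $N_1\ni x_0$ and $N_2\ni y_0$ in $\Gamma$, of diameter less than $\delta$. On these, $D\tilde u$ points along the inner unit normal $\nu$.

Let $0\le\chi\le1$ be a smooth function supported in $N_1\cup N_2$ and equal to $1$ near $x_0$ and $y_0$. Put $g=\chi|D\tilde u|$ and
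$$Q_\Gamma(x,y)=g(x)\nu(x)\cdot(x-y)+g(y)\nu(y)\cdot(y-x)+\psi(|x-y|^2).$$
We claim that for small $\delta$ the maximum of $Q_\Gamma$ on $\Gamma\times\Gamma$ is attained only at $(x_0,y_0)$ and $(y_0,x_0)$. On $N_1\times N_2$, both $D\tilde u(x)\cdot(x-y)$ and $D\tilde u(y)\cdot(y-x)$ are positive. So $Q_\Gamma\le\tilde Q$ there, and (3) applies. The same is true on $N_2\times N_1$. For the remaining pairs, note that by checking the vertices,
$$X\cdot(x_0-y)\le X\cdot z,\qquad Y\cdot(y_0-y)\le-Y\cdot z\qquad\text{for }y\in\mathcal T.$$
Hence at these pairs the first two terms of $Q_\Gamma$ add up to at most $\max(X\cdot z,-Y\cdot z)+O(\delta)$. The claim now follows from (2).

Since the two maxima are nondegenerate, the claim survives any $C^3$-small perturbation of $R$ and $g$, as functions on the sphere, which preserves their $4$-jets in the directions of $x_0$ and $y_0$. First add a small multiple of $1-\chi$ to make $g$ positive. Then approximate $R$ and $g$ by polynomials with the same $4$-jets. We may thus assume that $\Gamma$ and $g>0$ are real analytic.

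By the Cauchy-Kovalevskaya theorem there is an analytic $p$-harmonic function $u$ near $\Gamma$ with $u=0$ and $Du=g\nu$ on $\Gamma$. The Cauchy data and the equation determine the derivatives of $u$ up to order three at $x_0$ and $y_0$, so these agree with those of $\tilde u$. By (3), $Q$ has strict local maxima on $\{u(x)=u(y)\}$ at $(x_0,y_0)$ and $(y_0,x_0)$. Also $Q=Q_\Gamma$ on $\Gamma\times\Gamma$. By compactness, if $t>0$ is small then $Q<Q(x_0,y_0)$ at all pairs on the levels $\pm t$. These levels are radial graphs, and we take $\Omega=\{|u|<t\}$.
\end{proof}

The next lemma describes the freedom in the third derivatives.

\begin{lemma}\label{third}
Let $(a^{ij})>0$, $z\neq0$ and $b\in\R^n$. If $M$ is symmetric and $a^{ij}M_{ij}=b\cdot z$, then there is a symmetric $3$-tensor $T$ with $a^{ij}T_{ijk}=b_k$ and $T_{ijk}z_k=M_{ij}$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, $a^{ij}=\delta_{ij}$ and $z=re_1$. Set $T_{ij1}=M_{ij}/r$, so that the trace condition holds for $k=1$. For $k\ge2$ use the entry $T_{kkk}$ to satisfy the $k$th trace condition, and set the remaining entries equal to zero.
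\end{proof}

We take $\tilde u$ to be a cubic polynomial near each of $x_0$ and $y_0$, with Hessians $U$ and $V$ at these points. The full gradient of $\tilde Q$ vanishes at $(x_0,y_0)$ if
\begin{equation}\label{crit}
Uz=Vz=Y-X-D\Psi(z).
\end{equation}
The Hessian of $\tilde Q$ in the direction $(\xi,\eta)$ is, with $\zeta=\xi-\eta$,
\begin{equation}\label{hess}
\mathcal H=M(\xi,\xi)+N(\eta,\eta)+2(U\xi-V\eta)\cdot\zeta+D^2\Psi(z)(\zeta,\zeta),
\end{equation}
where $M_{ij}=\tilde u_{ijk}(x_0)z_k$ and $N_{ij}=-\tilde u_{ijk}(y_0)z_k$. For (3) it suffices to have \eqref{crit} and to make $\mathcal H$ negative definite on the hyperplane $X\cdot\xi=Y\cdot\eta$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Choose $r>0$ such that $\Delta\Psi(re_1)=-n\delta<0$. Let
$$x_0=r(e_2+\tfrac12e_1),\quad y_0=r(e_2-\tfrac12e_1),\quad X=\Lambda(e_1-e_2),\quad Y=-\Lambda(e_1+e_2),$$
so that $z=re_1$. For large $s$, define the diagonal trace-free matrix $U=V$ by
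$$2U+D^2\Psi(z)=-\delta I+s\operatorname{diag}(-1,1,0,\dots,0).$$
Then \eqref{crit} reduces to $2\Lambda=-rU_{11}-\Psi_1(z)$, which we take as the definition of $\Lambda$. Since $\Lambda=rs/4+O(1)$, conditions (1) and (2) hold for $s$ large.

By Lemma \ref{third}, any trace-free $M$ and $N$ arise from an admissible $\tilde u$. We have
$$\mathcal H=M(\xi,\xi)+N(\eta,\eta)-\delta|\zeta|^2+s(\zeta_2^2-\zeta_1^2).$$
The last term differs from
$$\frac s2(\xi_1-\xi_2+\eta_1+\eta_2)^2-\frac s2(\xi_1+\xi_2-\eta_1+\eta_2)^2$$
by a trace-free form in $\xi$ plus a trace-free form in $\eta$. The first of these squares vanishes on the hyperplane $X\cdot\xi=Y\cdot\eta$. So we can choose $M$ and $N$ such that, on this hyperplane,
$$\mathcal H\le-\delta|\zeta|^2+\delta\Big(\xi_1^2-\frac1n|\xi|^2\Big)\le-\frac\delta2|\zeta|^2-\frac\delta n|\xi|^2 .$$
For the second inequality we used that $2\xi_1=\zeta_1+\zeta_2$ there. This gives (3).
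\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $z=e_1+e_2$ and $X=\ve e_1$ for small $\ve>0$, and let
$$Y=-e_2\ \text{ if }p>2,\qquad Y=e_2-\frac2{p-1}e_1\ \text{ if }p<2.$$
Then (2) holds. As $X$ and $Y$ are linearly independent, we can choose $x_0$ and $y_0=x_0-z$ so that (1) holds.

On symmetric $2\times2$ matrices, the map $U\mapsto(Uz,a^{ij}U_{ij})$ is injective, and hence bijective, whenever $(a^{ij})>0$. So there are unique $U$ and $V$, supported in the upper left $2\times2$ block, which satisfy \eqref{crit} and $a^{ij}(X)U_{ij}=a^{ij}(Y)V_{ij}=0$. They converge as $\ve\to0$, and solving for $U_{12}$ gives
$$U_{12}\to\frac{(p-1)Y_1+Y_2}{p},\qquad\text{so that}\qquad(p-2)U_{12}Y_2\to\frac{|p-2|}p>0 .$$
Differentiate the equation and apply Lemma \ref{third}. The only constraint on $M$ is
$$a^{ij}(X)M_{ij}=-\frac{\partial a^{ij}}{\partial X_k}(X)\,(Uz)_kU_{ij}=-\frac{2(p-2)}\ve U_{12}Y_2 .$$
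We may therefore take $M=-k_\ve I$, where $k_\ve\to+\infty$. The only constraint on $N$ is that $a^{ij}(Y)N_{ij}$ has a prescribed value, which stays bounded as $\ve\to0$. So we may take $N(\eta,\eta)=-C_0|\eta|^2+t_\ve(Y\cdot\eta)^2$, with a fixed $C_0\ge2\|V\|+1$ and with $t_\ve$ bounded. On the hyperplane $Y\cdot\eta=\ve\xi_1$, \eqref{hess} gives
$$\mathcal H\le-(k_\ve-C)|\xi|^2+C|\xi||\eta|-|\eta|^2,$$
with $C$ independent of $\ve$. This is negative definite for small $\ve$.
\end{proof}

\section{Proof of Theorem \ref{nonlinear}}

In case (b) we write the equation as $F=0$, where
$$F=W^2\tr U-U(X,X)-h(t)W^3,\qquad W=\sqrt{1+|X|^2}.$$
Thus $(F^{ij})>0$ and $F_t\le0$ in both cases.

Suppose that $\max_\Sigma P>\max_{\partial\Sigma}P$. The right side is nonnegative, since $P(x,x)=0$. Hence the points $x$ which occur in maximizing pairs form a compact subset of $\Omega\cap\{Du\ne0\}$. On a compact neighborhood of this subset, and for a fixed large $k$, the function $\phi=\ve e^{ku}$ satisfies
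\begin{equation}\label{phi}
F^{ij}\phi_{ij}+F_X\cdot D\phi>0\qquad\text{for all }\ve>0.
\end{equation}
For small $\ve$, the function $P(x,y)+\phi(x)$ attains its maximum over $\Sigma$ at a point $(x,y)\in\Omega\times\Omega$ where $P>0$ and \eqref{phi} holds. From now on, derivatives of $F$ are evaluated at $(u(x),X,U)$.

Since $X\ne0$, the set $\Sigma$ is a $C^1$ hypersurface near $(x,y)$. So there is a Lagrange multiplier $c$ with
\begin{equation}\label{first}
X=cY,\qquad Uz+D\phi=(c-1)X .
\end{equation}
In particular $Y\ne0$, so $u$ is $C^3$ and solves the equation near $y$ as well.

We check that $c>0$. Extend $u$ continuously by $0$ outside $\Omega_0$ and by $1$ in $\Omega_1$. By maximality, the half-space $\{y'\ |\ X\cdot y'<X\cdot y\}$ does not meet the level set through $y$. It is connected and contains points where $u=0$, so $u<u(y)$ throughout it. Hence $X\cdot Y\ge0$, and $c>0$.

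Put $T_{ij}=u_{ijk}(x)z_k+\phi_{ij}(x)$. Differentiating the equation at $x$ in the direction $z$, and using \eqref{phi} and \eqref{first}, we obtain
\begin{equation}\label{pos}
I:=F^{ij}T_{ij}+(c-1)F_X\cdot X=-F_tP+F^{ij}\phi_{ij}+F_X\cdot D\phi>0 .
\end{equation}
On the other hand, the second derivative test for $P+\phi-cw$ gives
\begin{equation}\label{second}
T(\xi,\xi)+(2-c)U(\xi,\xi)-2U(\xi,\eta)+cV(\eta,\eta)\le0\quad\text{if }X\cdot\xi=Y\cdot\eta .
\end{equation}
We will deduce that $I\le0$, contradicting \eqref{pos}.

In case (a), take $\eta=c\xi$, as in the classical arguments for convex rings. This gives $T+(2-3c)U+c^3V\le0$. The function $(s,B)\mapsto F(u(x),s^{-1}X,s^{-3}B)$ vanishes at $(1,U)$ and at $(c,c^3V)$. By \eqref{BLS} it is nonnegative on the segment between them. Differentiating along the segment at $(1,U)$, we get
$$(c-1)F_X\cdot X\le F^{ij}\big((2-3c)U_{ij}+c^3V_{ij}\big)\le-F^{ij}T_{ij},$$
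as required.

In case (b), choose coordinates with $X=|X|e_n$, and let $\tau=\sum_{j<n}U_{jj}$. Then
$$U_{nn}+W^2\tau=hW^3,\qquad F_X\cdot X=2|X|^2\tau-3hW|X|^2 .$$
Put $\tilde W=\sqrt{1+|Y|^2}$ and $\sigma=(1+|X||Y|)/(W\tilde W)\in(0,1]$. Sum \eqref{second} over the vectors
$$(e_n,ce_n),\qquad(We_j,\,c\sigma\tilde We_j),\qquad(0,\,c\sqrt{1-\sigma^2}\,\tilde We_j),\qquad j<n .$$
Using the equation at $x$ and at $y$, together with $c|Y|=|X|$, we find
\[
\begin{split}
0&\ge F^{ij}T_{ij}+(2-c)hW^3-2c\big(U_{nn}+(1+|X||Y|)\tau\big)+c^3h\tilde W^3\\
&=F^{ij}T_{ij}+2(c-1)|X|^2\tau+(2-3c)hW^3+c^3h\tilde W^3\\
&=I+h\,\big(g(c)-g(1)-(c-1)g'(1)\big),
\end{split}
\]
where $g(s)=(s^2+|X|^2)^{3/2}$. Since $g$ is convex and $h\ge0$, this gives $I\le0$. \qed

\section{From two points to curvature}

Here we prove Theorem \ref{curv}. Write
$$f=|Du|^\theta\kappa_1,\qquad\gamma=1-\theta,\qquad G=|Du|^\gamma,\qquad m=n-1.$$
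Consider a point at which $|Du|=1$ and $\kappa_1=1$. Let $\nu=Du$, $H=\sum\kappa_j$ and $S=\sum\kappa_j^2$. The tangential block of $U$ has eigenvalues $-\kappa_j$, and $U\nu=H\nu+\mathbf b$ for a tangent vector $\mathbf b$. Since $u$ is harmonic,
\begin{equation}\label{G}
\begin{split}
DG&=\gamma(H\nu+\mathbf b),\\
\Delta G&=\gamma\big(|U|^2+(\gamma-2)|U\nu|^2\big)=\gamma S+\gamma(\gamma-1)H^2+\gamma^2|\mathbf b|^2 .
\end{split}
\end{equation}
Both directions of the theorem are governed by the sign of
$$E=2+(2-4\gamma)H+\gamma S+\gamma(\gamma-1)H^2 .$$

\begin{lemma}\label{alg}
If $\theta$ lies in the interior of the range \textup{(ii)}, and $(n,\theta)\ne(2,-1)$, then $E>0$ whenever $1=\kappa_1\le\dots\le\kappa_m$. If $\theta$ lies outside the range \textup{(ii)}, then $E<0$ for $\kappa=(1,\lambda,\dots,\lambda)$ with some $\lambda>1$.
\end{lemma}

\begin{proof}
Write $\kappa_j=1+d_j$ with $d_j\ge0$, and let $d=\sum d_j$. Expanding,
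$$E=(m\theta+1)(m\theta-m+2)+2\theta(m\theta-m+1)d+(1-\theta)\Big(\sum d_j^2-\theta d^2\Big).$$
If $m=1$, then $E=(\theta+1)^2$. If $\theta<-1/m$ or $\theta\ge1$, the first term is positive and the other two are nonnegative, because $\sum d_j^2\le d^2$. If $m=2$ and $0<\theta<1$, then
$$E=\big((1-\theta)d-\theta\big)^2+2\theta^2d+3\theta^2+2\theta>0.$$
This proves the first statement.

For the second we have $m\ge2$ and $\sum d_j^2=d^2/(m-1)$. If $-1/m<\theta<(m-2)/m$, then $E<0$ for small $d>0$. If $1/(m-1)<\theta<1$, then $E<0$ for large $d$. This leaves only $m=3$ and $\frac13\le\theta\le\frac12$. In that case take $d=3$. Then $E=36\theta^2-\frac{51}2\theta+\frac72$, which is convex in $\theta$ and equals $-1$ and $-\frac14$ at the endpoints.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
It is standard that in a strictly convex ring $u\in C^\infty(\ov\Omega)$ and $Du\ne0$ on $\ov\Omega$. The conclusion is preserved under limits in $\theta$, so we may assume that $\theta$ is as in the first part of Lemma \ref{alg}. Suppose that $\min_{\ov\Omega}f<\min_{\partial\Omega}f$.

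For $(x,y)\in\Sigma$ with $x\ne y$, define
$$K(x,y)=\frac{-2P(x,y)}{G(x)\,|x-y|^2}.$$
When $\theta=0$ this is the quantity used in Andrews' noncollapsing estimate \cite{An}. By strict convexity of the boundary, $P+a|z|^2\le0$ on $\partial\Sigma$ for some $a>0$. By Theorem \ref{main} the same holds on $\Sigma$, so $K$ has a positive lower bound. Taylor's theorem and $u(x)=u(y)$ give, uniformly,
\begin{equation}\label{Taylor}
K(x,y)=-|X|^{\theta-1}\,U(z,z)/|z|^2+O(|z|).
\end{equation}

Let $h_\ve(s)=\ve(s+1/\ve)^2$. The function $Ke^{h_\ve(\log|z|)}$ tends to infinity at the diagonal, so it attains its minimum $m_\ve$ at a pair $(x_\ve,y_\ve)\in\Sigma$ with $r=|x_\ve-y_\ve|>0$. We test with pairs at distance $e^{-1/\ve}$, issuing from a minimum point of $f$ in a direction of least curvature. By \eqref{Taylor}, this gives $\limsup_{\ve\to0} m_\ve\le\min f$. Hence $h_\ve(\log r)$ is bounded, and therefore
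$$r\to0,\qquad h_\ve'(\log r)\to0,\qquad h_\ve''\to0 .$$
Along a subsequence, $x_\ve\to x_0$ and $(y_\ve-x_\ve)/r\to e$, a unit tangent vector at $x_0$. By \eqref{Taylor} again, $x_0$ is a minimum point of $f$, the vector $e$ is a principal direction for $\kappa_1(x_0)$, and $K(x_\ve,y_\ve)\to f(x_0)>0$. In particular $x_0\in\Omega$. After a dilation and multiplication of $u$ by a positive constant, we may assume that $|Du|=\kappa_1=1$ at $x_0$. This only multiplies $K$ by a constant and shifts the argument of $h_\ve$.

Now consider the weighted two-point function
$$Z(x,y)=P(x,y)+G(x)\Psi_\ve(x-y),\qquad\Psi_\ve(z)=\tfrac12m_\ve|z|^2e^{-h_\ve(\log|z|)} .$$
It is nonpositive on $\Sigma$ away from the diagonal, and it vanishes at $(x_\ve,y_\ve)$. At $z=x_\ve-y_\ve$ we have
\begin{equation}\label{Psilim}
r^{-2}\Psi_\ve\to\tfrac12,\qquad r^{-1}D\Psi_\ve\to-e,\qquad D^2\Psi_\ve\to I .
\end{equation}
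Let $\nu$, $H$, $\mathbf b$ refer to $x_0$, and put $b=\mathbf b\cdot e$. At $(x_\ve,y_\ve)$ we have $(Y-X)/r\to D^2u(x_0)e=-e+b\nu$. So $X$ and $Y$ span a plane $\Pi$ which tends to the span of $\nu$ and $e$, and the angle $\vartheta$ between them satisfies $\vartheta/r\to1$. Let $L$ be the rotation in $\Pi$, fixing $\Pi^\perp$, which takes $X/|X|$ to $Y/|Y|$. Let $c=|X|/|Y|$. Then
$$B_\ve:=\frac{cL-I}r\to B:=-bI+\nu e^T-e\nu^T,$$
and
$$-\frac{2c}{r^2}\tr(LU)=\frac{2c(1-\cos\vartheta)}{r^2}\tr(U|_\Pi)\to H-1 .$$

The vectors $(e_j,cLe_j)$ are tangent to $\Sigma$, and the sum of $D^2w$ over them is $\tr U-c^2\tr V=0$. So the second derivative test for $Z$, together with \eqref{Pder}, gives
$$0\ge-2c\tr(LU)+\Psi_\ve\Delta G-2r\,D\Psi_\ve\cdot B_\ve DG+r^2G\tr(B_\ve^TD^2\Psi_\ve B_\ve).$$
Multiply by $2/r^2$ and let $\ve\to0$. We have $e\cdot B\,DG=-\gamma(b^2+H)$ and $|B|^2=nb^2+2$. Hence, by \eqref{G} and \eqref{Psilim},
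\[
\begin{split}
0&\ge2(H-1)+\Delta G-4\gamma(b^2+H)+2(nb^2+2)\\
&=E+\gamma^2|\mathbf b|^2+(2n-4\gamma)b^2\\
&\ge E+\big((\gamma-2)^2+2(n-2)\big)b^2 .
\end{split}
\]
This contradicts Lemma \ref{alg}.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Suppose that (ii) fails, so that $n\ge3$. Fix $\lambda>1$ with $E<0$ as in Lemma \ref{alg}, and let $H=1+(n-2)\lambda$. We construct a ring of revolution in which $f$ is smallest on an interior level.

For $0\le s\le1$ put
$$g(s)=\exp\Big(\frac{1+\theta H}2\,se^{-ks}\Big),\qquad q(s)=e^{-\ve s-\mu s^2},\qquad\rho=g^\theta q,$$
and
$$\sigma(s)=\int_0^1\rho\big(1-\tau^2(1-s)\big)\,d\tau .$$
The constants are chosen as follows. Fix $0<\ve<\min(-E/2,\log\lambda)$. The maximum $g_+$ and the minimum $g_-$ of $g^\theta$ tend to $1$ as $k\to\infty$. So we can fix $k$ with $g_-e^{-\ve}>1/\lambda$ and $g_+<\lambda g_-^2$. Then $\sigma(0)>1/\lambda$ when $\mu=0$, while $\sigma(0)\to0$ as $\mu\to\infty$. Choose $\mu>0$ with $\sigma(0)=1/\lambda$. Since $q$ is decreasing,
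\begin{equation}\label{sig}
\sigma(s)\le\frac{g_+}{g_-}\sigma(0)<g_-\le g(s)^\theta\qquad\text{for all }s.
\end{equation}

Let $\Gamma$ be the image of $S^{n-1}$ under the analytic map
$$\omega=(\omega_1,\omega')\mapsto\Big(\int_0^{\omega_1}\rho(\tau^2)\,d\tau,\ \sigma(\omega_1^2)\,\omega'\Big).$$
With $\omega_1=\sin\varphi$, its meridian is $\big(\int_0^{\sin\varphi}\rho(\tau^2)d\tau,\int_0^{\cos\varphi}\rho(1-\tau^2)d\tau\big)$, which has velocity $\rho(\sin^2\varphi)(\cos\varphi,-\sin\varphi)$. So $\Gamma$ is a closed, strictly convex, analytic hypersurface with outer normal $\omega$. Writing $s=\omega_1^2$, its principal radii are $\rho(s)$ along the meridian and $\sigma(s)$ in the other $n-2$ directions.

By the Cauchy-Kovalevskaya theorem there is a harmonic function $u$ near $\Gamma$ with $u=0$ and $Du=-g(s)\omega$ on $\Gamma$. By uniqueness, $u$ is even in $x_1$ and invariant under orthogonal maps fixing the $x_1$-axis. On $\Gamma$ we have
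$$f=\min(1/q,\ g^\theta/\sigma).$$
By \eqref{sig}, $f\ge1$ on $\Gamma$, with equality exactly on the equator $\{s=0\}$.

Fix a point on the equator, with inner normal $\nu$. There $|Du|=1$, the curvatures are $(1,\lambda,\dots,\lambda)$, and $\mathbf b=0$. Nearby in $\R^n$, $\kappa_1$ is a simple eigenvalue, and its direction is the unit vector field $v$ tangent to the meridians of the level sets. Thus $f$ is smooth near the point, and
\begin{equation}\label{Zv}
G(1-f)=D^2u(v,v)+G .
\end{equation}
By symmetry $v=e_1$ on $\{x_1=0\}$. At our point, therefore, $\partial_1v=\nu$ and the derivatives of $v$ orthogonal to $e_1$ vanish. Hence $v\cdot\Delta v=-|Dv|^2=-1$.

Let $\ell$ be arclength along the meridian of $\Gamma$, measured from the equator, so that $s=\ell^2+O(\ell^4)$. Differentiating $\frac12|Du|^2=\frac12g^2$ twice in $\ell$ gives
$$u_{11\nu}+1+H=1+\theta H,\qquad\text{that is,}\qquad u_{11\nu}=-\gamma H .$$
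Now \eqref{Zv} and \eqref{G} yield $-f_\nu=u_{11\nu}+\gamma H=0$. So $Df=0$ on the equator. Taking the Laplacian of \eqref{Zv}, and using $Ue_1=-e_1$, we get
\[
\begin{split}
-\Delta f&=4u_{11\nu}+2U(\nu,\nu)+2U(v,\Delta v)+\Delta G\\
&=-4\gamma H+2H+2+\Delta G=E .
\end{split}
\]
The Hessian of $f$ vanishes in directions tangent to the equator. Also $f_{11}=2\ve$, since $f=1/q$ on $\Gamma$ near the equator, and $f_{1\nu}=0$ by symmetry. Therefore
$$f_{\nu\nu}=-E-2\ve>0 .$$
So in each meridian half-plane $f$ has a strict local minimum at the equator. By compactness, $f>1$ on the levels $\{u=\pm t\}$ for small $t>0$. These levels bound a strictly convex ring containing $\Gamma$, and in this ring $\min f\le1<\min_{\partial\Omega}f$. Replacing $u$ by $(u+t)/2t$ gives \eqref{bc} and multiplies $f$ by a positive constant. Hence (i) fails.
\end{proof}

\begin{remark}
By \cite{ZZ}, the exponent $\theta=-1$ also gives a minimum principle for $p$-harmonic functions, for every $1<p<\infty$. We have not determined the full range of exponents when $p\ne2$.
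\end{remark}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{BGMX} B. Bian, P. Guan, X.-N. Ma and L. Xu, \emph{A constant rank theorem for quasiconcave solutions of fully nonlinear partial differential equations}, Indiana Univ. Math. J. \textbf{60} (2011), 101--119.

\bibitem{BLS} C. Bianchini, M. Longinetti and P. Salani, \emph{Quasiconcave solutions to elliptic problems in convex rings}, Indiana Univ. Math. J. \textbf{58} (2009), 1565--1589.

\bibitem{CS} L. Caffarelli and J. Spruck, \emph{Convexity properties of solutions to some classical variational problems}, Comm. Partial Differential Equations \textbf{7} (1982), 1337--1379.

\bibitem{CMY} S.-Y. A. Chang, X.-N. Ma and P. Yang, \emph{Principal curvature estimates for the convex level sets of semilinear elliptic equations}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 1151--1164.

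\bibitem{G} R. M. Gabriel, \emph{A result concerning convex level surfaces of 3-dimensional harmonic functions}, J. London Math. Soc. \textbf{32} (1957), 286--294.

\bibitem{GX} P. Guan and L. Xu, \emph{Convexity estimates for level sets of quasiconcave solutions to fully nonlinear elliptic equations}, arXiv:1004.1187.

\bibitem{JMO} J. Jost, X.-N. Ma and Q. Ou, \emph{Curvature estimates in dimensions 2 and 3 for the level sets of $p$-harmonic functions in convex rings}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4605--4627.

\bibitem{Ko} N. Korevaar, \emph{Convexity of level sets for solutions to elliptic ring problems}, Comm. Partial Differential Equations \textbf{15} (1990), 541--556.

\bibitem{L} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. \textbf{66} (1977), 201--224.

\bibitem{Lo} M. Longinetti, \emph{Convexity of the level lines of harmonic functions}, Boll. Un. Mat. Ital. A (6) \textbf{2} (1983), 71--75.

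\bibitem{MOZ} X.-N. Ma, Q. Ou and W. Zhang, \emph{Gaussian curvature estimates for the convex level sets of $p$-harmonic functions}, Comm. Pure Appl. Math. \textbf{63} (2010), 935--971.

\bibitem{MYY} X.-N. Ma, J. Ye and Y.-H. Ye, \emph{Principal curvature estimates for the level sets of harmonic functions and minimal graphs in $\R^3$}, Commun. Pure Appl. Anal. \textbf{10} (2011), 225--243.

\bibitem{OS} M. Ortel and W. Schneider, \emph{Curvature of level curves of harmonic functions}, Canad. Math. Bull. \textbf{26} (1983), 399--405.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{A maximum principle for sums of subharmonic functions, and the convexity of level sets}, Michigan Math. J. \textbf{36} (1989), 95--111.

\bibitem{W} B. Weinkove, \emph{Convexity of level sets and a two-point function}, Pacific J. Math. \textbf{295} (2018), 499--509; arXiv:1701.05820.

\bibitem{ZZ} T. Zhang and W. Zhang, \emph{On convexity of level sets of $p$-harmonic functions}, J. Differential Equations \textbf{255} (2013), 2065--2081.

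\bibitem{Z} Y. R.-Y. Zhang, \emph{A short survey on the convexity of level sets for divergence-form elliptic equations}, arXiv:2610.39391.

\end{thebibliography}

\end{document}
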